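\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\Int}{\mathit{Int}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mob}{Mob}

\title{Free stochastic measures with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60G51, 05A18}

\begin{document}

\begin{abstract}
For a bounded process with free increments, Anshelevich showed that the stochastic measure
$\St_\pi$ exists for every set partition $\pi$ and vanishes when $\pi$ is crossing. We find
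the optimal moment hypothesis for this theorem. To each $\pi$ we attach an explicit rational
number $\alpha(\pi)$. A finite moment of order $\alpha(\pi)$ guarantees that $\St_\pi$ exists
as a limit in measure, and that it vanishes if $\pi$ is crossing. No moment of lower order
does. All the crossing stochastic measures of a process vanish if and only if it has moments of
all orders, and even the simplest one fails to vanish for the free Cauchy process. For bounded
processes we find the optimal rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

Cut a process with stationary free increments into $N$ identically distributed pieces
$X_1,\dots,X_N$, and sum the products $X_{i_1}\cdots X_{i_k}$ over the indices whose pattern of
coincidences is a given partition $\pi$. Following the classical theory of Rota and Wallstrom
\cite{RW97}, Anshelevich \cite{Ans00} defined the free stochastic measure $\St_\pi$ as the limit
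of these sums. His basic theorem says that $\St_\pi=0$ when $\pi$ is crossing. In \cite{Ans02}
he completed the proof that all the limits exist, and showed that the inner blocks of a
noncrossing partition contribute only scalar factors. Both papers concern bounded processes,
and \cite{Ans00} leaves the extension to general freely infinitely divisible laws for later
work.

Parts of that extension are known. Anshelevich and Wang \cite{AW20} proved that the power sums
$\sum_i X_i^k$ converge in distribution for every free L\'evy process, jointly in moments when
all moments are finite, and in measure for free compound Poisson processes. Yang
\cite[Section~8]{Yan25} obtained convergence in measure for every free L\'evy process. These
results cover the one-block partition. They also cover the sums in which only neighboring
indices are required to differ, since those are polynomials in the power sums. One might
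therefore expect that no hypothesis is needed for any $\pi$.

We show that a hypothesis is needed for every partition except the interval partitions with at
most two blocks, and we find the best moment hypothesis for each. Our main result,
Theorem~\ref{thm:main}, extends the conclusions above to all processes with a finite moment of
an explicit order $\alpha(\pi)$. Theorem~\ref{thm:sharp} shows that this order cannot be lowered
for any $\pi$. For example, the $k$-fold integral with all diagonals removed, $k\ge3$, requires
exactly the order $2-2/(k-1)$. For one family of crossing partitions we give a condition that is
necessary and sufficient for each individual process. It follows that the restriction to
noncrossing partitions is valid precisely for the processes with moments of all orders. As in
\cite{Ans00}, we use subdivisions into equal intervals; the more general subdivisions of
\cite{Ans02} are not treated.

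The proofs split each sum into an operator of small rank and an operator of controlled norm.
Very large jumps are rare, so they have small rank. However, a summation index that occurs on
both sides of a factor can multiply its rank by $N$, and so can a constraint between an index
on its left and one on its right. The size of the jumps that matter thus depends on the position
of the factor, and on which of the other factors have been contracted to scalars. We keep track
of this by a supermodular function on a lattice of diagrams.

Section~\ref{sec:not} fixes the notation and defines $\alpha(\pi)$. Section~\ref{sec:prel}
contains the rank and norm estimates, and Section~\ref{sec:diag} the combinatorics. In
Section~\ref{sec:exist} we prove that the limits exist, and compute the rate of decay for bounded
processes. Section~\ref{sec:opt} constructs the processes that show optimality, and
Section~\ref{sec:conv} proves the converse to the vanishing theorem.

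\section{Notation and definitions}
\label{sec:not}

\subsection{Partitions.}
Write $[k]=\{1,\dots,k\}$, and let $\Part(k)$, $\NC(k)$, $\Int(k)$ be the lattices of all,
noncrossing, and interval partitions of $[k]$, ordered by refinement, with least element $\hat0$.
The \emph{span} of a block is the smallest interval containing it. A block of a noncrossing
partition is \emph{inner} if it lies in the span of another block, and \emph{outer} otherwise.
Deleting the inner blocks of $\pi\in\NC(k)$ leaves an interval partition $\pi^{\mathrm{out}}$.
The M\"obius function $\Mob(\pi,\kappa)$ of $\Part(k)$ is, for $\pi\le\kappa$, a nonzero integer
of sign $(-1)^{|\pi|-|\kappa|}$.

For $\kappa\in\Part(p)$, let $[N]^p_{\ge\kappa}$ be the set of tuples $(i_1,\dots,i_p)\in[N]^p$
that are constant on the blocks of $\kappa$. Let $[N]^p_\kappa$ consist of those which in addition
take different values on different blocks. We write $(N)_n=N(N-1)\cdots(N-n+1)$.

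For $v\in[p]$, the \emph{width} $w_\kappa(v)$ is the number of blocks whose span contains $v$.
We also put
\[
w^+_\kappa(v)=\min\bigl(\#\{\text{blocks meeting }[1,v]\},\ \#\{\text{blocks meeting }[v,p]\}\bigr).
\]
Thus $w_\kappa^+(v)-w_\kappa(v)$ is the smaller of the numbers of blocks lying entirely to the
left and entirely to the right of $v$.

\subsection{The exponents.}
Let $\pi\in\Part(k)$. Suppose $\sigma\in\NC(k)$ and $\sigma\le\pi$, and let $C_1,\dots,C_p$ be
the outer blocks of $\sigma$ from left to right. Define $\pi_\sigma\in\Part(p)$ by putting $u$
and $v$ together when $C_u$ and $C_v$ lie in the same block of $\pi$. Set
\[
\lambda(\sigma)=|\sigma|-|\pi|-\tfrac12\bigl(p-|\pi_\sigma|\bigr).
\]

\begin{Defn}
\label{defn:exp}
For $\alpha>0$, let $e_\pi(\alpha)$ be the maximum of
\begin{equation}
\label{eq:e}
\sum_{v=1}^p\Bigl(\frac{|C_v|}{\alpha}-\frac12\Bigr)_+
\Bigl(\min\bigl(w_{\pi_\sigma}(v)+m,\ w^+_{\pi_\sigma}(v)\bigr)-1\Bigr)-\lambda(\sigma)-\frac m2
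\end{equation}
over all such $\sigma$ and all integers $m\ge0$. Put
\[
\alpha(\pi)=\inf\{\alpha>0: e_\pi(\alpha)\le0\},\qquad \gamma(\pi)=\min_\sigma\lambda(\sigma).
\]
\end{Defn}

Only $m\le k$ matters. So $e_\pi$ is continuous, nonincreasing, and piecewise linear in
$1/\alpha$ with rational coefficients. It equals $-\gamma(\pi)\le0$ for
$\alpha\ge2\max_{B\in\pi}|B|$. Hence $\alpha(\pi)$ is rational and at most twice the size of the
largest block. Taking $\sigma=\hat0$ and letting $\alpha\to0$, we see that $\alpha(\pi)=0$ forces
$w^+_\pi\equiv1$. This means that $\pi$ is an interval partition with at most two blocks, and
for such partitions $\alpha(\pi)$ is indeed $0$.

For $\pi=\{(1,3),(2,4)\}$ one finds $e_\pi(\alpha)=\max(2/\alpha-2,-1)$, so $\alpha(\pi)=1$. For
$\pi=\hat0\in\Part(k)$, expression \eqref{eq:e} is
$(1/\alpha-1/2)_+\sum_v\min(m,v-1,k-v)-m/2$. The sum is at most $m(k-2)$, with equality for
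$m=1$. Therefore
\begin{equation}
\label{eq:psi}
\alpha(\hat0)=2-\frac2{k-1}\qquad(k\ge2).
\end{equation}

\subsection{Processes with free increments.}
Our operators are affiliated with a von Neumann algebra carrying a faithful normal tracial state
$\phi$. The \emph{rank} $\rk x$ is the trace of the range projection of $x$. It is subadditive,
and $\rk(yxz)\le\rk x$. Write $\phi(|x|>t)$ for the trace of the indicated spectral projection.
Then $\phi(|x+y|>t)\ge\phi(|x|>t)-\rk y$, and the distribution functions of two self-adjoint
operators differ by at most the rank of their difference. Convergence in measure is given by
the complete metric
\[
\mathrm{dist}(x,x')=\inf\{\rk y+\norm z: x-x'=y+z\};
\]
see \cite{Nel74}. A sequence $x_N$ is \emph{bounded in measure} if $\sup_N\phi(|x_N|>t)\to0$ as
$t\to\infty$.

A \emph{free L\'evy process} assigns self-adjoint operators $X_I$ to the half-open intervals
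$I\subset[0,1)$. It is additive, disjoint intervals give freely independent operators, and $X_I$
has law $\mu_{|I|}$, where $\mu_h$ has Voiculescu transform
\[
h\Bigl(a+\frac bz+\int\Bigl(\frac{z^2}{z-x}-z-x1_{|x|\le1}\Bigr)d\rho(x)\Bigr).
\]
Here $a\in\R$, $b\ge0$, and $\rho$ is a L\'evy measure \cite{BV93,BNT05}. The moments of the
process are those of $X=X_{[0,1)}$. Given $N$, put $I_i=[\frac{i-1}N,\frac iN)$ and $X_i=X_{I_i}$.

\begin{Defn}
For $\pi\in\Part(k)$, let
\[
\St^N_\pi=\sum_{i\in[N]^k_\pi}X_{i_1}X_{i_2}\cdots X_{i_k}.
\]
The \emph{stochastic measure} $\St_\pi$ is the limit in measure of $\St_\pi^N$, if it exists.
\end{Defn}

The sums for two values $N,N'$ are polynomials in $NN'$ free increments. So all our statements
depend only on $(a,b,\rho)$, and we may choose the realization of the process.

\subsection{Wick products.}
We use the Fock space model of \cite{GSS92}; see \cite{Yan25} for the unbounded case. Let
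$\nu=b\delta_0+x^2\rho$, and take the full Fock space over $L^2([0,1)\times\R,dt\otimes\nu)$,
with vacuum vector $\Omega$. A \emph{letter} is a triple $z=(I,A,n)$. Here $I$ is an interval,
$n\ge1$, and $A$ is either $[-K,K]$ with $K\ge1$ or a bounded Borel subset of $\{|x|>1\}$. Put
$r_n(A)=\int_Ax^{n-2}d\nu$, with the exception
\[
r_1([-K,K])=a+\int_{1<|x|\le K}x\,d\rho .
\]
Let $\ell(z)$ be the creation operator of $\xi_z=x^{n-1}1_{I\times A}$. Let $\Lambda(z)$ kill
$\Omega$ and multiply the first tensor factor by $x^n1_{I\times A}$. Set
\[
\tau(z)=|I|\,r_n(A),\qquad \Delta(z)=\ell(z)+\ell(z)^*+\Lambda(z)+\tau(z).
\]
The vacuum state is a faithful trace on the von Neumann algebra generated by the $\Delta(z)$.
Letters with disjoint sets $I\times A$ give freely independent operators, and the $q$-th free
cumulant of $\Delta(z)$ is $|I|r_{nq}(A)$. In particular, for $A\subset\{|x|>1\}$ the operator
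$\Delta(z)$ is free compound Poisson with rate $|I|\rho(A)$, so
\begin{equation}
\label{eq:rank}
\rk\Delta(I,A,n)\le|I|\rho(A).
\end{equation}
Hence $X_I^{K}=\Delta(I,[-K,K],1)$ converges in measure as $K\to\infty$. The limit is our
realization of $X_I$, and $\rk(X_I-X_I^K)\le|I|\rho(|x|>K)$. When $\int_{|x|>1}|x|^nd\rho$ is
finite, we write $r_n(X)=\lim_Kr_n([-K,K])$ for the $n$-th free cumulant.

In each formula below, the sets $I\times A$ of the letters involved are pairwise equal or
disjoint. We put $(I,A,n)(I,A,n')=(I,A,n+n')$, and declare the product of letters with disjoint
sets to be $0$; any term containing it vanishes. The \emph{Wick product} is
\begin{align*}
W(z_1,\dots,z_p)={}&\sum_{v=0}^p\ell(z_1)\cdots\ell(z_v)\,\ell(z_{v+1})^*\cdots\ell(z_p)^*\\
&+\sum_{v=1}^p\ell(z_1)\cdots\ell(z_{v-1})\,\Lambda(z_v)\,\ell(z_{v+1})^*\cdots\ell(z_p)^*,
\end{align*}
with $W(\emptyset)=1$. It maps $\Omega$ to $\xi_{z_1}\otimes\dots\otimes\xi_{z_p}$.

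The letter $M$ denotes constants, and $M_k$ constants that depend only on $k$.

\section{Preliminaries}
\label{sec:prel}

The first lemma collects known identities of Kailath--Segall type \cite{Ans00,Ans04}. For
$C\subset[p]$, write $z_C=\prod_{v\in C}z_v$.

\begin{Lemma}
\label{lem:wick}
We have
\begin{equation}
\label{eq:prod}
\Delta(z_1)\cdots\Delta(z_p)=\sum_{\sigma\in\NC(p)}\sum_{O}\ \prod_{C\in\sigma\setminus O}\tau(z_C)
\cdot W(z_C:C\in O),
\end{equation}
where $O$ runs over the sets of outer blocks of $\sigma$, listed from left to right. Also
\begin{equation}
\label{eq:inv}
W(z_1,\dots,z_p)=\sum_{\omega\in\Int(p)}(-1)^{p-|\omega|}\prod_{V\in\omega}
\bigl(\Delta(z_V)-1_{|V|=1}\,\tau(z_V)\bigr),
\end{equation}
the product being taken from left to right.
\end{Lemma}

\begin{proof}
The relations $\ell(z)^*\ell(z')=\tau(zz')$, $\Lambda(z)\ell(z')=\ell(zz')$ and
$\Lambda(z)\Lambda(z')=\Lambda(zz')$ give
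\begin{align*}
\Delta(z_1)W(z_2,\dots,z_p)={}&W(z_1,z_2,\dots)+\tau(z_1)W(z_2,\dots)\\
&+W(z_1z_2,z_3,\dots)+\tau(z_1z_2)W(z_3,\dots).
\end{align*}
In these four terms the point $1$ either forms a new block or joins the first block of $O$, and
the resulting block is either kept in $O$ or not. This proves \eqref{eq:prod} by induction.

Call the sum of the first two terms $\widehat W(z_1,\dots,z_p)$. The sum of the last two is then
$\widehat W(z_1z_2,z_3,\dots,z_p)$. Iterating, we get
\[
\widehat W(z_1,\dots,z_p)=\sum_{v=1}^p(-1)^{v-1}\Delta(z_1\cdots z_v)W(z_{v+1},\dots,z_p),
\]
and \eqref{eq:inv} follows by induction.
\end{proof}

Next we compare the tails of $\mu_h$ and $\rho$, uniformly in $h$. For finer comparisons between
a freely infinitely divisible law and its L\'evy measure, see \cite{Kit26}.

\begin{Lemma}
\label{lem:tail}
There are $M$ and $t_0$ such that for $t\ge t_0$ and $0<h\le1$,
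\[
h\rho(|x|>8t)\le\mu_h(|x|>t)\le h\rho(|x|>t/M).
\]
In particular, $X$ has a finite moment of order $\alpha$ if and only if
$\int_{|x|>1}|x|^\alpha d\rho<\infty$.
\end{Lemma}

\begin{proof}
Let $|I|=h$. The definition of $\Delta$ gives $\norm{X_I^K}\le MK$ for $K\ge1$, with $M\ge1$. Take
$K=t/M$. The upper bound follows from the bound on the rank of $Z=X_I-X_I^K$.

For large $t$ the rate $\theta=h\rho(|x|>K)$ of $Z$ is at most $1/4$. By \cite{NS96} and
truncation, $Z$ is distributed as $sys$, where $s$ is standard semicircular and $y$ is free from
$s$, with law $(1-\theta)\delta_0+h\rho|_{\{|x|>K\}}$. Let $P$ be the support of $y$. Then $sPs$
is free Poisson with rate $\theta$, so $Ps^2P\ge(1-\sqrt\theta)^2P\ge P/4$. The singular numbers
of $sys$ are therefore at least a quarter of those of $y$. Hence
$\phi(|X_I|>t)\ge\phi(|Z|>2t)\ge\phi(|y|>8t)$.
\end{proof}

\begin{Lemma}
\label{lem:rank}
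Let $\kappa\in\Part(p)$ and $v\in[p]$, and suppose that $\rk x_v(i)\le\theta/N$ for all $i$. Then
\[
\rk\sum_{i\in[N]^p_\kappa}x_1(i_1)\cdots x_p(i_p)\le\theta N^{w^+_\kappa(v)-1}.
\]
\end{Lemma}

\begin{proof}
Group the terms by the value of $(i_1,\dots,i_v)$, or by that of $(i_v,\dots,i_p)$. The sum of
each group has rank at most $\theta/N$.
\end{proof}

We come to the main estimate. Its norm bound adapts the usual proof of the Haagerup inequality
for Wick products and for free products; compare \cite{BS98,RX06,JPX07}.

\begin{Lemma}
\label{lem:norm}
Let $\kappa\in\Part(p)$, and consider letters $z_v(i)=(I_i,A^{(v)},n_v)$, with
$\tau_v=\tau(z_v(i))$. Let $U=\{v_1<\dots<v_q\}$ be a set of positions at which
$A^{(v)}\subset\{|x|>1\}$. For $v\notin U$, let
\[
u_v\ge\max\bigl(\Vert\xi_{z_v(i)}\Vert,\ N^{-w_\kappa(v)/2}\norm{\Lambda(z_v(i))}\bigr).
\]
Deleting the positions in $U$ cuts the word $(z_1(i_1),\dots,z_p(i_p))$ into possibly empty words
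$L_0,\dots,L_q$. Put
\[
T=\prod_{v\in U}(-\tau_v)\sum_{i\in[N]^p_{\ge\kappa}}W(L_0)\cdots W(L_q).
\]
Then
\begin{gather*}
\rk\Bigl(\sum_{i\in[N]^p_{\ge\kappa}}W(z_1(i_1),\dots,z_p(i_p))-T\Bigr)
\le M_p\sum_{v\in U}N^{w_\kappa(v)-1}\rho(A^{(v)}),\\
\norm T\le M_p\,N^{|\kappa|/2}\prod_{v\notin U}u_v\prod_{v\in U}|\tau_v|N^{w_\kappa(v)/2}.
\end{gather*}
\end{Lemma}

\begin{proof}
Apply \eqref{eq:inv}, and expand the factors that belong to singletons in $U$. The terms in which
every $v\in U$ contributes the scalar $-\tau_v$ add up to $T$. Every other term has a factor
$\Delta(z_V)$ with $V$ containing some $v\in U$. In such a term, fix the indices of the
$w_\kappa(v)$ blocks whose span contains $v$. Each remaining index occurs on one side of $v$
only. The condition $z_V\ne0$ merely equates some indices with the fixed index $i_v$. So the sum
over the remaining indices has the form $x\,\Delta(I_{i_v},A^{(v)},n)\,y$. The rank bound now
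follows from \eqref{eq:rank}.

For the norm, put $v_0=0$ and $v_{q+1}=p+1$. Let $S_t$ be the set of blocks whose span contains
$v_t$, and $Q_t$ the set of those whose span meets $[v_t,v_{t+1}]$. Then $S_0=S_{q+1}=\emptyset$
and $Q_{t-1}\cap Q_t=S_t$, and each block belongs to $Q_t$ for an interval of values of $t$.
Therefore the sum in $T$ is the product $G_0\cdots G_q$ of the rectangular operator matrices
\[
G_t=\sum_{J\in[N]^{Q_t}}E_{J|S_t,\,J|S_{t+1}}\otimes W(L_t).
\]
Here the $E$'s are matrix units, and $J$ supplies the indices in $L_t$. Since
$\sum_t|Q_t|=|\kappa|+\sum_{v\in U}w_\kappa(v)$, it suffices to prove
\begin{equation}
\label{eq:G}
\norm{G_t}\le(2p+1)N^{|Q_t|/2}\prod_{v_t<v<v_{t+1}}u_v .
\end{equation}

Replace $W(L_t)$ by one of the monomials in its definition. Define the \emph{cut} to be the
position $v$ of the factor $\Lambda$, if there is one. Otherwise it is the half-integer in
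$[v_t,v_{t+1}]$ separating the creation from the annihilation operators. Suppose $n'$ blocks of
$Q_t$ lie entirely to the left of the cut, and $n''$ entirely to the right.

To each $J$ attach a left label, made of $J|S_t$ and the indices of $L_t$ up to and including
the cut. Attach a right label symmetrically. Summands with different left labels have orthogonal
ranges, and the same holds for right labels and the adjoints. The left label determines $J$
except on the $n''$ blocks to the right, and the right label determines it except on the $n'$
blocks to the left. By the Schur test, the sum has norm at most $N^{(n'+n'')/2}$ times the
largest norm of a summand. Without a factor $\Lambda$, that norm is at most $\prod u_v$, and
$n'+n''\le|Q_t|$. With a factor $\Lambda$ at $v$, the bound on the summand is larger by
$N^{w_\kappa(v)/2}$, but $n'+n''=|Q_t|-w_\kappa(v)$. This proves \eqref{eq:G}.
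\end{proof}

\begin{Lemma}
\label{lem:free}
Let $\mathcal B_1,\dots,\mathcal B_N$ be freely independent, and let $x_v(i)\in\mathcal B_i$ be
centered and self-adjoint. Suppose no block of $\kappa\in\Part(p)$ contains two neighbors, and
$u_v\ge\max(\norm{x_v(i)}_2,N^{-w_\kappa(v)/2}\norm{x_v(i)})$ for all $i$. Then
\[
\Bigl\Vert\sum_{i\in[N]^p_\kappa}x_1(i_1)\cdots x_p(i_p)\Bigr\Vert\le(2p+1)N^{|\kappa|/2}\prod_vu_v .
\]
\end{Lemma}

\begin{proof}
In the free product Hilbert space, let $P_i$ project onto the reduced words that begin in
$\mathcal B_i$. A centered self-adjoint $x\in\mathcal B_i$ equals $\ell+\ell^*+\Lambda$, where
$\Lambda=P_ixP_i$, and $\ell=P_ix(1-P_i)$ has norm $\norm x_2$. Since $P_iP_j=0$ for $i\ne j$,
each product expands into the same $2p+1$ monomials as a Wick product. The proof of
\eqref{eq:G}, with $U=\emptyset$, applies to these monomials and to any subset of the tuples.
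\end{proof}

\section{Diagrams}
\label{sec:diag}

In this section $\pi\in\Part(k)$ and $\alpha>0$ are fixed. No process is involved.

\subsection{Openings}
A \emph{diagram} $D=(\sigma,O)$ consists of a noncrossing $\sigma\le\pi$ and a set $O$ of outer
blocks of $\sigma$. The blocks in $O$ are \emph{open}, and the other blocks of $\sigma$ are
\emph{closed}. The open blocks $C_1,\dots,C_p$ inherit from $\pi$ a partition $\pi_D\in\Part(p)$,
as in Section~\ref{sec:not}. We put $w_D(C_v)=w_{\pi_D}(v)$ and $w_D^+(C_v)=w^+_{\pi_D}(v)$.

A \emph{link} is a pair of consecutive elements of a block of $\sigma$. It \emph{covers} the
blocks that lie between its two ends. Let $\T(D)$ be the set of all links and closed blocks of
$D$. We call $E$ an \emph{opening} of $D$, and write $E\preceq D$, if $\T(E)\subset\T(D)$.
Equivalently, the closed blocks of $E$ are closed blocks of $D$, and the other blocks of $D$ are
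unions of open blocks of $E$.

A subset of $\T(D)$ comes from an opening exactly when it satisfies two conditions. With each
block it must contain all the links of that block, and with each link it must contain all the
blocks covered by that link. Both conditions are preserved by unions and intersections. So the
openings of $D$ form a lattice, with these operations as $\vee$ and $\wedge$.

Let $C$ be a closed block of $D$. Remove from $\T(D)$ the block $C$, the links covering it, and
the closed blocks containing those links. The result is the largest opening $D_C$ of $D$ in which
$C$ is not a closed block, and $C$ is an open block of $D_C$. We define $w_D(C)=w_{D_C}(C)$ and
$w_D^+(C)=w^+_{D_C}(C)$. Passing to an opening only adds points to the union of the open blocks.
Hence, if $E\preceq D$ and a block $C'$ of $E$ lies in a block $C$ of $D$, then
\begin{equation}
\label{eq:mono}
w_E(C')\ge w_D(C),\qquad w^+_E(C')\ge w^+_D(C).
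\end{equation}

\subsection{Weights}
A \emph{scale} for $D$ is a function $s:[k]\to[0,\infty)$ that is constant on the blocks of $D$.
It is also a scale for every opening of $D$. The value $s$ stands for jumps of size
$N^{s/\alpha}$ and intensity $N^{-s}$. Define
\begin{align*}
f(D,s)&=|\pi|-\frac{|\pi_D|}2+\sum_{C}\frac{s(C)|C|}\alpha
-\sum_{C\text{ open}}\frac{1+s(C)}2-\sum_{C\text{ closed}}(1+s(C)),\\
\delta(D,s)&=\max\bigl(\{0\}\cup\{1+s(C)-w_D(C):C\text{ open}\}\bigr),\\
\Phi(D,s)&=f(D,s)-\tfrac12\delta(D,s).
\end{align*}
Since $|O|-|\pi_D|\le|\sigma|-|\pi|$, we have
\begin{equation}
\label{eq:zero}
f(D,0)=|\pi|-|\sigma|+\tfrac12(|O|-|\pi_D|)\le-\tfrac12(|\sigma|-|\pi|).
\end{equation}

\begin{Lemma}
\label{lem:path}
Let $C$ be a closed block of $D$, and $B$ the outer block whose span contains $C$. Then
\[
2\bigl(f(D_C,s)-f(D,s)\bigr)\ge\bigl(1+s(C)-w_D(C)\bigr)-\bigl(1+s(B)-w_D(B)\bigr),
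\]
where the last bracket is omitted if $B$ is closed. The same holds with $w^+$ in place of $w$.
If $C$ is outer, then $f(D_C,s)\ge f(D,s)$.
\end{Lemma}

\begin{proof}
Put $n=|\pi_{D_C}|-|\pi_D|$. In $D_C$ the block $C$ is open, and each block covering it is cut
into two open blocks. One closed block and two open blocks of the same scale cost the same in
$f$. So the left side equals
\[
(1+s(C))-(1+s(B))-n,
\]
with the middle term omitted if $B$ is closed.

Each of the $n$ blocks of $\pi$ that acquire their first open block either contains $C$ or has
open blocks on both sides of $C$. If $B$ is open, then every block of $\pi$ with an open block at
or to the left of $B$ in $D$ has one at or to the left of $C$ in $D_C$. The same is true on the
right. Thus $w_D(C)\ge w_D(B)+n$ if $B$ is open, and $w_D(C)\ge n$ in any case; likewise for
$w^+$. Finally, $n\le1$ if $C$ is outer.
\end{proof}

In particular, for every closed block $C$,
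\begin{equation}
\label{eq:path}
2\bigl(f(D_C,s)-f(D,s)\bigr)\ge1+s(C)-w_D(C)-\delta(D,s).
\end{equation}

\begin{Lemma}
\label{lem:Phi}
Let $E\preceq D$, and let $s$ be a scale for $D$. If $D'$ maximizes $f(\cdot,s)$ on the interval
$[E,D]$, then $\Phi(D,s)\le\Phi(D',s)$.
\end{Lemma}

\begin{proof}
This is clear if $\delta(D',s)=0$. Otherwise take an open block of $D'$ attaining $\delta(D',s)$,
and let $C$ be the block of $D$ containing it. By \eqref{eq:mono},
$1+s(C)-w_D(C)\ge\delta(D',s)$. If $C$ is open, then $\delta(D,s)\ge\delta(D',s)$ and we are done.
If $C$ is closed, then $D'\preceq D_C\preceq D$, and \eqref{eq:path} gives
\[
\Phi(D,s)\le f(D_C,s)-\tfrac12\delta(D',s)\le\Phi(D',s).\qedhere
\]
\end{proof}

\begin{Lemma}
\label{lem:e}
The number $e_\pi(\alpha)$ is the maximum of $\Phi(D,s)$ over the pairs $(D,s)$ such that
$1+s(C)\le w_D^+(C)$ for all blocks $C$, open or closed.
\end{Lemma}

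\begin{proof}
Given $\sigma$ and $m$, let all the outer blocks be open. Put
\begin{equation}
\label{eq:best}
s(C_v)=\min\bigl(w_{\pi_\sigma}(v)+m,\ w^+_{\pi_\sigma}(v)\bigr)-1\quad\text{if }2|C_v|>\alpha,
\end{equation}
and $s=0$ on all other blocks. Then $\delta(D,s)\le m$, and \eqref{eq:e} equals
$f(D,s)-m/2\le\Phi(D,s)$.

We prove $\Phi(D,s)\le e_\pi(\alpha)$ by induction on $|\T(D)|$. The function $\Phi$ is affine in
$s(C)$ for closed $C$. So we may assume that each such $s(C)$ is $0$ or $w_D^+(C)-1$. Suppose
some closed $C$ is outer or has $s(C)=w_D^+(C)-1$. By Lemma~\ref{lem:path},
$f(D_C,s)\ge f(D,s)$, so some $D'\ne D$ maximizes $f(\cdot,s)$ among the openings of $D$. The
pair $(D',s)$ satisfies the hypothesis by \eqref{eq:mono}, and Lemma~\ref{lem:Phi} completes the
induction step.

In the remaining case all outer blocks are open and $s=0$ on the closed ones. With
$\delta=\delta(D,s)$ we then have
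\[
\Phi(D,s)=\sum_vs(C_v)\Bigl(\frac{|C_v|}\alpha-\frac12\Bigr)-\lambda(\sigma)-\frac\delta2 .
\]
This is at most \eqref{eq:e} evaluated at the real number $m=\delta$. As \eqref{eq:e} is affine
in $m$ between consecutive integers, the result follows.
\end{proof}

\subsection{Stable diagrams}
Now fix also a \emph{coloring} $c:[k]\to\{0,1,\dots,k\}$, and consider only diagrams on whose
blocks $c$ is constant. A scale is \emph{adapted} if $c-1\le s\le c$. Let $F(D)$ and $\Psi(D)$ be
the maxima of $f(D,s)$ and $\Phi(D,s)$ over the adapted scales for $D$.

\begin{Defn}
A diagram $D$ is \emph{stable} if $F(E)<F(D)$ for every opening $E\ne D$. It is
\emph{admissible} if $1+c(C)\le w^+_D(C)$ for every open block $C$.
\end{Defn}

Part (1) of the next lemma uses the standard lattice argument for supermodular functions
\cite{Top78}.

\begin{Lemma}
\label{lem:stable}
\
\begin{enumerate}
\item Among the openings of $D$ that maximize $F$ there is a least one, $D^*$. It is stable, and
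every stable opening of $D$ is an opening of $D^*$.
\item If $D$ is stable and admissible, then $1+c(C)\le w_D^+(C)$ for its closed blocks too.
Consequently all its openings are admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
We claim that $F$ is supermodular on the openings of $D$, that is,
\begin{equation}
\label{eq:super}
F(E\wedge E')+F(E\vee E')\ge F(E)+F(E').
\end{equation}
View $F(E)$ as a function of the set $\T(E)$. Up to a constant, $-|\pi_E|$ counts the blocks of
$\pi$ all of whose $D$-blocks belong to $\T(E)$. The indicator of containing a given set is
supermodular, so this term is supermodular.

The rest of $F$ is a sum over the blocks $C$ of $D$. The links in $\T(E)$ divide $C$ into
segments. An open segment of size $n$ contributes $h(n)=\max_s(sn/\alpha-(1+s)/2)$, where $s$
ranges over the values allowed by $c(C)$. If $C\in\T(E)$, a constant is added to $h(|C|)$, which
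is a modular correction. Adding a link that joins segments of sizes $n,n'$ changes the sum by
$h(n+n')-h(n)-h(n')$. Since $h$ is convex, this is nondecreasing in $n$ and $n'$, and so in the
set of links already present. This proves \eqref{eq:super}.

By \eqref{eq:super} the maximizers are closed under $\wedge$, so $D^*$ exists, and it is clearly
stable. If $E\preceq D$, then $F(E\vee D^*)\le F(D^*)$, so $F(E\wedge D^*)\ge F(E)$. For stable
$E$ this forces $E\preceq D^*$.

For (2), let $s$ attain $F(D)$, and let $C$ be closed. Then $f(D_C,s)\le F(D_C)<f(D,s)$.
Lemma~\ref{lem:path} for $w^+$, together with admissibility, gives $1+s(C)<w_D^+(C)$. Hence
$c(C)<w_D^+(C)$. The last assertion follows from \eqref{eq:mono}.
\end{proof}

Call $D$ \emph{retained} if $D^*$ is admissible.

\begin{Lemma}
\label{lem:ret}
If $D$ is retained, then $\Psi(D)\le e_\pi(\alpha)$.
\end{Lemma}

\begin{proof}
Put $E=D^*$. By Lemmas \ref{lem:e} and \ref{lem:stable}, $\Psi(E)\le e_\pi(\alpha)$. So it is
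enough to show $\Psi(D)\le\Psi(E)$.

The widths are integers, so $\Phi(D,s)=\int_0^1\Phi(D,\lfloor s+u\rfloor)\,du$. Thus $\Psi(D)$ is
attained at an integer scale $s$. Choose $D'$ minimal among the maximizers of $f(\cdot,s)$ on
$[E,D]$. By Lemma~\ref{lem:Phi}, $\Psi(D)\le\Phi(D',s)$. Put $d=\delta(E,c)$, which bounds
$\delta(E,\cdot)$ on all adapted scales. If $\delta(D',s)\ge d$, then
$\Phi(D',s)\le F(E)-d/2\le\Psi(E)$, as required.

Suppose instead that $\delta(D',s)\le d-1$. Let $Z$ be the set of open blocks $C$ of $E$ with
$1+c(C)-w_E(C)=d$. These have $c(C)\ge1$. For $C\in Z$, let $C'$ be the block of $D'$ containing
$C$. By \eqref{eq:mono},
\begin{equation}
\label{eq:Z}
1+s(C')-w_{D'}(C')\ge c(C)-w_E(C)=d-1 .
\end{equation}
If $C'$ were closed, $(D')_{C'}$ would lie in $[E,D]$, and by \eqref{eq:path} it would be a
smaller maximizer. So $C'$ is open. Then equality holds in \eqref{eq:Z}, which gives
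$\delta(D',s)=d-1$ and $s(C')=c(C')-1$.

Put $\eta=\sum_{C\in Z}(|C|/\alpha-1/2)_+$. We may raise $s$ by $1$ on any of the blocks $C'$, and
the function $n\mapsto(n/\alpha-1/2)_+$ is superadditive. Therefore
\[
f(D',s)+\eta\le F(D')\le F(E).
\]
Take a scale attaining $F(E)$, and reset it to $c-1$ on the blocks in $Z$. The new scale $s'$ has
$f(E,s')=F(E)-\eta\ge f(D',s)$ and $\delta(E,s')\le d-1$. Hence
$\Phi(D',s)\le\Phi(E,s')\le\Psi(E)$.
\end{proof}

\section{The existence of the limits}
\label{sec:exist}

\subsection{The decomposition}
Fix $\pi\in\Part(k)$, $\alpha>0$, and $N\ge k$. Choose levels $1\le K_0\le K_1\le\dots\le K_k$,
and put $A_0=[-K_0,K_0]$ and $A_j=\{K_{j-1}<|x|\le K_j\}$. Suppose that positive numbers
$\eps_0,\dots,\eps_k$ satisfy, for $0\le j\le k$ and $1\le n\le k$,
\begin{equation}
\label{eq:hyp}
\begin{gathered}
|r_n(A_j)|\le\sum_s\eps_sN^{s(n/\alpha-1)},\qquad
r_{2n}(A_j)^{1/2}\le\sum_s\eps_sN^{s(n/\alpha-1/2)},\\
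K_j^n\le\eps_jN^{jn/\alpha},
\end{gathered}
\end{equation}
where the sums are over the nonnegative $s\in\{j-1,j\}$.

A \emph{triple} $(c,D,\kappa)$ consists of a coloring $c$, a diagram $D$ retained for $c$, and a
partition $\kappa\ge\pi_D$. The set of triples depends only on $\pi$ and $\alpha$. Given a triple
with open blocks $C_1,\dots,C_p$, let $T$ be the operator of Lemma~\ref{lem:norm} for
\[
z_v(i)=(I_i,A_{c(C_v)},|C_v|),\qquad U=\{v:c(C_v)\ge w_\kappa(v)\}.
\]
Define
\begin{align*}
T_{c,D,\kappa}&=(N-|\pi_D|)_{|\pi|-|\pi_D|}\prod_{C\text{ closed}}\frac{r_{|C|}(A_{c(C)})}N\cdot T,\\
g(D,\kappa,s)&=f(D,s)-\frac{|\pi_D|-|\kappa|}2-\frac12\sum_v\bigl(1+s(C_v)-w_\kappa(v)\bigr)_+ .
\end{align*}

\begin{Prop}
\label{prop:dec}
We have $\St^N_\pi=Y_N+T_N$, where
\[
\rk Y_N\le M_k\sum_{j=0}^kN^j\rho(|x|>K_j),\qquad
T_N=\sum_{(c,D,\kappa)}\Mob(\pi_D,\kappa)\,T_{c,D,\kappa}.
\]
For each triple,
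\[
\norm{T_{c,D,\kappa}}\le M_k\sum_s N^{g(D,\kappa,s)}\prod_C\eps_{s(C)},
\]
where $s$ runs over the integer adapted scales and $C$ over the blocks of $D$. All these scales
satisfy $g(D,\kappa,s)\le e_\pi(\alpha)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:rank}, replacing each $X_i$ by $\sum_j\Delta(I_i,A_j,1)$ changes $\St_\pi^N$ by
an operator of rank at most $kN^k\rho(|x|>K_k)$. Expand the products, and fix the coloring $c$
that records the choice of $j$ in each factor. For a block $C$ and $i\in[N]^k_\pi$, let
$z_C=(I_{i_C},A_{c(C)},|C|)$, where $i_C$ is the value of $i$ on $C$. Put
\begin{align*}
R_D&=\sum_{i\in[N]^k_\pi}\ \prod_{C\text{ closed}}\tau(z_C)\cdot\Delta(z_{C_1})\cdots\Delta(z_{C_p}),\\
W_D&=\sum_{i\in[N]^k_\pi}\ \prod_{C\text{ closed}}\tau(z_C)\cdot W(z_{C_1},\dots,z_{C_p}).
\end{align*}
By \eqref{eq:prod}, $R_E=\sum_{D\succeq E}W_D$. The part of $\St^N_\pi$ with coloring $c$ is $R_E$
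for the diagram $E$ made of $k$ open singletons. So it equals $\sum_DW_D$.

We first discard the diagrams that are not retained. For stable $E$, put
$H_E=\sum_{D:D^*=E}W_D$. By Lemma~\ref{lem:stable}(1), $R_E$ is the sum of $H_{E'}$ over the
stable $E'\succeq E$. By M\"obius inversion, $H_E$ is a linear combination of the $R_{E'}$ with
$E'\succeq E$ stable, with coefficients bounded by $M_k$. If $E$ is not admissible, then by
Lemma~\ref{lem:stable}(2) neither is any such $E'$. Thus $E'$ has an open block $C$ of color
$j\ge w^+_{E'}(C)$, and Lemma~\ref{lem:rank} gives
\[
\rk R_{E'}\le N^{j-1}\rho(|x|>K_{j-1}).
\]
So the sum of $W_D$ over the diagrams that are not retained can be put into $Y_N$.

Now let $D$ be retained. In $W_D$, summing over the indices that occur only in closed blocks
gives the factor $(N-|\pi_D|)_{|\pi|-|\pi_D|}$. For the other indices we use
\[
\sum_{[N]^p_{\pi_D}}=\sum_{\kappa\ge\pi_D}\Mob(\pi_D,\kappa)\sum_{[N]^p_{\ge\kappa}},
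\]
and apply Lemma~\ref{lem:norm}. By the choice of $U$, the remainders can be put into $Y_N$. For
$v\notin U$ we have $1+c(C_v)\le w_\kappa(v)$. So \eqref{eq:hyp} allows the choice
\[
u_v=\sum_s\eps_sN^{s|C_v|/\alpha-(1+s)/2},
\]
with $s$ as in \eqref{eq:hyp} for $j=c(C_v)$. For an adapted scale, $1+s(C_v)-w_\kappa(v)$ is
nonnegative on $U$ and nonpositive off $U$. Multiplying out the bound of Lemma~\ref{lem:norm}
therefore gives the stated estimate.

Finally, merging two blocks raises a width by at most $1$, so
$w_\kappa\le w_{\pi_D}+|\pi_D|-|\kappa|$. It follows that $g(D,\kappa,s)\le\Phi(D,s)$, and
Lemma~\ref{lem:ret} applies.
\end{proof}

Suppose that $X$ has a finite moment of order $\alpha$. Then we choose the levels as follows. Put
$\beta(t)=\int_{|x|>t}|x|^\alpha d\rho$. Fix $K_0=K\ge1$, and for $j\ge1$ and large $N$ let
$K_j=\eta_NN^{j/\alpha}$. Here $\eta_N\to0$ so slowly that $K_1\to\infty$ and
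$\eta_N^{-\alpha}\beta(K_1)\to0$. Then $N^j\rho(|x|>K_j)\to0$ for $j\ge1$. Also, for $j\ge1$,
\[
\int_{A_j}|x|^nd\rho\le
\begin{cases}
K_j^{n-\alpha}\beta(K)&\text{if }n>\alpha,\\
K_{j-1}^{n-\alpha}\beta(K_{j-1})&\text{if }n\le\alpha.
\end{cases}
\]
Consequently \eqref{eq:hyp} holds, and as $N\to\infty$ with $K$ fixed,
\begin{equation}
\label{eq:levels}
\eps_0=O(1),\qquad\eps_1,\dots,\eps_k\to0,\qquad\limsup\rk Y_N\le M_k\,\rho(|x|>K).
\end{equation}

\subsection{The main theorem}

\begin{Thm}
\label{thm:main}
Let $\pi\in\Part(k)$, and let $X$ be a free L\'evy process with a finite moment of order
$\alpha(\pi)$. Then $\St_\pi$ exists. If $\pi$ is crossing, then $\St_\pi=0$. If $\pi$ is
noncrossing, then
\begin{equation}
\label{eq:inner}
\St_\pi=\prod_{C\text{ inner}}r_{|C|}(X)\cdot\St_{\pi^{\mathrm{out}}},
\end{equation}
and all the factors on the right exist.
\end{Thm}

\begin{proof}
Assume first that $X$ has a finite moment of an order $\alpha>0$ with $e_\pi(\alpha)\le0$. This
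covers all bounded processes. It also covers the case $\alpha(\pi)>0$, where we take
$\alpha=\alpha(\pi)$. Fix $K$, and use the levels above.

By Proposition~\ref{prop:dec} and \eqref{eq:levels}, $T_{c,D,\kappa}\to0$ in norm unless the
scale $0$ is adapted and $g(D,\kappa,0)=0$. By \eqref{eq:zero}, such an exceptional triple has
$c\le1$, $\sigma=\pi$, and $\kappa=\pi_D=\hat0$. If $\pi$ is crossing there is no such triple, so
$T_N\to0$.

Let $\pi$ be noncrossing, and consider an exceptional triple. All widths $w_\kappa(v)$ equal $1$,
so $U$ consists of the open blocks of color $1$. For any block $C$ of color $1$, the scale
$s=1_C$ has $g(D,\kappa,s)=|C|/\alpha-1$. Hence $|C|\le\alpha$, and $r_{|C|}(A_1)$ converges. The
sum over $i\in[N]^p$ is unrestricted. So, up to a sign and a factor tending to $1$,
$T_{c,D,\kappa}$ is a product of scalars $r_n(A_0)$, scalars $r_n(A_1)$ with $n\le\alpha$, and
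Wick products of letters $([0,1),A_0,n)$. These Wick products do not depend on $N$.

In both cases, $T_N$ converges in norm to an operator $T_\infty$, and
\[
\limsup_N\mathrm{dist}(\St_\pi^N,T_\infty)\le M_k\,\rho(|x|>K).
\]
Since $K$ is arbitrary, $\St^N_\pi$ is a Cauchy sequence, and its limit is $0$ if $\pi$ is
crossing.

Apply the same argument to the bounded process $X^{K'}$, $K'\ge K$, with the levels
$\min(K_j,K')$. The only change in $T_\infty$ is that the scalars $\int_{|x|>K}x^nd\rho$,
$n\le\alpha$, become $\int_{K<|x|\le K'}x^nd\rho$. Letting $K'\to\infty$ and then $K\to\infty$,
we conclude that
\begin{equation}
\label{eq:cont}
\St_\pi(X^{K'})\to\St_\pi(X)\quad\text{in measure.}
\end{equation}

If $\alpha(\pi)=0$, then $w^+_\pi\equiv1$. By Lemma~\ref{lem:rank}, the sums $\St^N_\pi$ for $X$
and $X^{K'}$ differ by rank at most $k\rho(|x|>K')$, for every $N$. So existence and
\eqref{eq:cont} follow from the bounded case.

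It remains to prove \eqref{eq:inner}. For an inner block $C$ of $\pi$, apply Lemma~\ref{lem:e}
to $\sigma=\pi$, with all outer blocks open and $s=1_C$. Since $w_D^+(C)\ge2$, we get
$e_\pi(\alpha)\ge|C|/\alpha-1$, and so $|C|\le\alpha(\pi)$. Next, a diagram for
$\pi^{\mathrm{out}}$ becomes a diagram for $\pi$ when the inner blocks are inserted as closed
blocks of scale $0$. This does not change $\Phi$, so
$\alpha(\pi^{\mathrm{out}})\le\alpha(\pi)$ by Lemma~\ref{lem:e}. Thus the right side of
\eqref{eq:inner} is defined.

For bounded processes \eqref{eq:inner} is proved in \cite{Ans02}. It can also be read off from
$T_\infty$: for large $K$ only $c=0$ contributes, every diagram is retained, and each inner block
gives the factor $r_{|C|}(X)$. The general case follows from \eqref{eq:cont}.
\end{proof}

Together with \eqref{eq:psi}, this gives the following.

\begin{Cor}
For $k\ge3$, the sum of $X_{i_1}\cdots X_{i_k}$ over distinct indices converges in measure if $X$
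has a finite moment of order $2-2/(k-1)$. In particular, finite variance suffices for all $k$.
\end{Cor}

\subsection{Rates}

\begin{Thm}
\label{thm:rate}
Let $\pi\in\Part(k)$.
\begin{enumerate}
\item If $X$ has a finite moment of order $\alpha>0$, then $N^{-e_\pi(\alpha)}\St_\pi^N$ is
bounded in measure.
\item If $X$ is bounded, then $\norm{\St^N_\pi}=O(N^{-\gamma(\pi)})$. For the free Poisson
process this is the exact order.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:dec} and \eqref{eq:levels}. In (2), $\rho$ has compact
support by Lemma~\ref{lem:tail}. Take $\alpha=2k$, and let all the levels equal one large
constant. Then $Y_N=0$, and $e_\pi(\alpha)=-\gamma(\pi)$ gives the upper bound.

The free Poisson process has $(a,b,\rho)=(1,0,\delta_1)$. Here only $c=0$ contributes, and all
the vectors $W_D\Omega$ are nonnegative functions. So $\norm{\St_\pi^N}\ge\norm{W_D\Omega}$ for
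each $D$. If all outer blocks of $\sigma$ are open, then
$\norm{W_D\Omega}\sim N^{-\lambda(\sigma)}$.
\end{proof}

The proof of Theorem~1 in the preprint version of \cite{Ans00} displays a bound of order
$N^{-\mathrm{cr}(\pi)}$, where $\mathrm{cr}(\pi)=\min_\sigma(|\sigma|-|\pi|)$. That exponent is
too large in general: $\pi=\{(1,4),(2,5),(3,6)\}$ has $\mathrm{cr}(\pi)=2$ and $\gamma(\pi)=3/2$.
The theorem itself is unaffected, since $\gamma(\pi)\ge\mathrm{cr}(\pi)/2$ by \eqref{eq:zero}.

\section{Optimality of the exponents}
\label{sec:opt}

\begin{Thm}
\label{thm:sharp}
Let $\pi\in\Part(k)$. For every irrational $\alpha>0$ there is a free compound Poisson process
with $\phi(|X|>t)=O(t^{-\alpha})$ for which $N^{-e_\pi(\alpha)}\St^N_\pi$ does not tend to $0$ in
measure.

Consequently, for every $\alpha'$ with $0<\alpha'<\alpha(\pi)$ there is a process with a finite
moment of order $\alpha'$ for which $\St^N_\pi$ is not even bounded in measure.
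\end{Thm}

\begin{proof}
The second statement follows from the first by taking $\alpha'<\alpha<\alpha(\pi)$, so that
$e_\pi(\alpha)>0$. We prove the first, and write $e=e_\pi(\alpha)$.

\emph{The process.} Let $N_1\ge2^\alpha$ be a large integer, and $N_{l+1}=N_l^{k+1}$. Let $S$ be
the set of numbers $N_l^{j/\alpha}$ with $l\ge1$ and $1\le j\le k$. Its consecutive elements
have ratio at least $2$. For parameters $\theta_0,\theta\in[1,2]$, take $a=\theta_0$, $b=0$, and
\[
\rho=\theta_0\delta_1+\theta\sum_{x\in S}x^{-\alpha}\delta_x .
\]
The tail bound holds by Lemma~\ref{lem:tail}. We let $N$ run through the $N_l$, and put
$K_j=N^{j/\alpha}$ for $0\le j\le k$. Since $\alpha$ is not an integer, the sums defining
$r_n(A_j)$ are dominated by geometric series. So \eqref{eq:hyp} holds with constants $\eps_s$
that depend only on $k$ and $\alpha$. Proposition~\ref{prop:dec} gives
\begin{equation}
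\label{eq:upper}
\rk Y_N\le M/N_1,\qquad\norm{T_N}\le MN^e,
\end{equation}
where $M$ depends only on $k$ and $\alpha$. We shall bound $\norm{T_N}_2$ from below.

\emph{An extremal triple.} Choose $\sigma$ and $m$ attaining the maximum in
Definition~\ref{defn:exp}. Let $D^\circ$ be $\sigma$ with all its outer blocks $C_1,\dots,C_p$
open, and let $n^\circ$ be its number of closed blocks. Let $c^\circ$ be the scale
\eqref{eq:best}, regarded as a coloring, and put $j_v=c^\circ(C_v)$. Every opening of $D^\circ$
is admissible by \eqref{eq:mono}, so $D^\circ$ is retained.

By maximality, $m\le w^+_{\pi_\sigma}(v)-w_{\pi_\sigma}(v)$ for some $v$. So the $m$ blocks of
$\pi_\sigma$ that end first lie entirely to the left of the $m$ blocks that start last. For
$t=1,\dots,m$, merge the $t$-th block to end with the $t$-th last block to start. Call the result
$\kappa^\circ$. No merger lowers a width, and the $t$-th one raises the width at every $v$ with
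$w^+_{\pi_\sigma}(v)-w_{\pi_\sigma}(v)\ge t$. Hence $w_{\kappa^\circ}(v)\ge1+j_v$ for all $v$.
Thus the triple $(c^\circ,D^\circ,\kappa^\circ)$ has $U=\emptyset$ and
$g(D^\circ,\kappa^\circ,c^\circ)=e$.

\emph{A test vector.} Let $\chi_{i,j}$ be the normalized indicator of
$I_i\times\{N^{j/\alpha}\}$. Consider the unit vector
\[
\zeta=\bigl((N)_{|\kappa^\circ|}\bigr)^{-1/2}\sum_{i\in[N]^p_{\kappa^\circ}}
\chi_{i_1,j_1}\otimes\dots\otimes\chi_{i_p,j_p}.
\]
For $z=(I_i,A_j,n)$ we have
$\langle\xi_z,\chi_{i,j}\rangle=\theta^{1/2}N^{jn/\alpha-(1+j)/2}$, with $\theta_0$ in place of
$\theta$ if $j=0$. Also $r_n(A_0)=\theta_0$, and $r_n(A_j)$ is proportional to $\theta$ for
$j\ge1$. If $h$ of the numbers $j_v$ are nonzero, it follows that
\[
N^{-e}\langle T_N\Omega,\zeta\rangle=\theta^{h/2}\theta_0^{(p-h)/2}P_N(\theta_0,\theta),
\]
where $P_N$ is a polynomial of degree at most $k$.

We compute the coefficient of $\theta_0^{n^\circ}\theta^0$ in $P_N$. A triple with
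$U\ne\emptyset$, or with a closed block of nonzero color, contributes a multiple of $\theta$. So
a contributing triple $(c,D,\kappa)$ has $U=\emptyset$ and exactly $n^\circ$ closed blocks, all
of color $0$. It also has $p$ open blocks, of colors $j_1,\dots,j_p$, and $\kappa\le\kappa^\circ$.
Its contribution is $\Mob(\pi_D,\kappa)(1+o(1))N^{x-e}$, where
\[
x=f(D,c)-\tfrac12\bigl(|\pi_D|-|\kappa^\circ|\bigr)
=g(D,\kappa,c)-\tfrac12\bigl(|\kappa|-|\kappa^\circ|\bigr)\le e.
\]
The extremal triple has $x=e$, and $x=e$ forces $\kappa=\kappa^\circ$. Moreover, up to a constant
common to all contributing triples, $x$ is an integer multiple of $1/\alpha$ minus $|\pi_D|$.
Since $\alpha$ is irrational, $x=e$ also forces $|\pi_D|=|\pi_\sigma|$. So all the leading
contributions have the sign $(-1)^m$, and the coefficient tends to a nonzero integer.

\emph{Conclusion.} Fix a $(k+1)\times(k+1)$ grid in $[1,2]^2$. By polynomial interpolation there
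is $\eta>0$, depending only on $k$, such that for each large $l$ we have $|P_{N_l}|\ge\eta$ at
some grid point. One grid point serves for infinitely many $l$, and we take it as
$(\theta_0,\theta)$. For the corresponding $N$, $\norm{T_N}_2\ge\eta N^e$. With \eqref{eq:upper}
this gives
\[
\phi\bigl(|\St_\pi^N|>\tfrac12\eta N^e\bigr)
\ge\phi\bigl(|T_N|>\tfrac12\eta N^e\bigr)-\frac M{N_1}\ge\frac{3\eta^2}{4M^2}-\frac M{N_1}.
\]
Neither $M$ nor $\eta$ depends on $N_1$, so the right side is positive if $N_1$ was chosen large
enough.
\end{proof}

\section{A converse to the vanishing theorem}
\label{sec:conv}

Theorem~\ref{thm:sharp} is a statement about the class of all processes. For the following
crossing partitions we can decide the question for each process separately. Let $\pi_m$ be the
two-block partition of $[2m+2]$ for which
\[
\St^N_{\pi_m}=\sum_{i\ne j}X_iX_j^mX_i^mX_j .
\]
Thus $\pi_1=\{(1,3),(2,4)\}$.

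\begin{Thm}
\label{thm:iff}
For every free L\'evy process and every $m\ge1$, the sums $\St^N_{\pi_m}$ tend to $0$ in measure
if and only if $t^m\phi(|X|>t)\to0$ as $t\to\infty$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:tail}, the condition is equivalent to $t^m\rho(|x|>t)\to0$.

Suppose that it holds. Fix a large $K$, and put
\[
x_i=X_i1_{|X_i|\le K},\qquad y_i=X_i^m1_{|X_i|\le N^{1/m}}.
\]
By Lemmas \ref{lem:tail} and \ref{lem:rank}, the sum $\sum_{i\ne j}x_iy_jy_ix_j$ differs from
$\St^N_{\pi_m}$ by rank at most $2\rho(|x|>K/M)+o(1)$. So it suffices to show that this sum tends
to $0$ in $L^2$.

The operator $X_i$ differs by rank $O(1/N)$ from $\Delta(I_i,[-1,1],1)$, which has norm at most
$K$ and all moments $O(1/N)$. Hence $\phi(x_i^n)=O(1/N)$ for each $n\ge1$. Integrating the upper
bound of Lemma~\ref{lem:tail}, we then get $\phi(y_i^2)=o(1)$ and
$\theta:=\phi(y_i)=O(N^{-1}\log N)$. With $y_i^\circ=y_i-\theta$ and $N\ge K^m$,
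\[
x_iy_jy_ix_j=x_iy_j^\circ y_i^\circ x_j+\theta\bigl(x_i^{m+1}x_j+x_ix_j^{m+1}\bigr)-\theta^2x_ix_j .
\]
Now center the powers of the $x$'s, and use the orthogonality of reduced words with different
index sequences. The sums $\sum_{i\ne j}x_i^nx_j^{n'}$ are then seen to be bounded in $L^2$, and
\[
\Bigl\Vert\sum_{i\ne j}x_iy_j^\circ y_i^\circ x_j\Bigr\Vert_2
\le N\norm{y_1}_2^2\bigl(\norm{x_1}_2+|\phi(x_1)|\bigr)^2=o(1).
\]
This proves sufficiency.

For necessity we use a version of the classical polarization by signs. Suppose that the
condition fails. By Lemma~\ref{lem:tail}, there are $\beta\in(0,1/2)$ and infinitely many $N$
with
\[
\mu_{1/N}(|x|>N^{1/m})\ge2\beta N^{-2},\qquad\mu_{1/N}(|x|>2)\ge4\beta N^{-1}.
\]
For such an $N$, large, let $x$ be a function with law $\mu_{1/N}$ on a standard nonatomic
probability space. Choose disjoint sets $E_1,\dots,E_4$ as follows. The sets $E_1,E_4$ have
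measure $\beta/N$, and $|x|>2$ on them. The sets $E_2,E_3$ have measure $\beta/N^2$, and
$|x|^m>N$ on them. Choose also disjoint sets $E'_1,\dots,E'_4\subset\{|x|\le1\}$ of the same
respective measures.

Identify $E_q'$ with $E_q$, and enlarge $L^\infty(E_q\cup E_q')$ to $M_2(L^\infty(E_q))$. This
gives a tracial probability space $\mathcal B$, in whose $q$-th matrix summand $x$ is diagonal,
with entries $x_q$ and $x'_q$. Let
$J_q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in that summand. Choose
measurable angles $\vartheta_q$ such that
\[
(x_q-x_q')\sin2\vartheta_q=1\quad(q=1,4),\qquad
(x_q^m-x_q'^{\,m})\sin2\vartheta_q=N/2\quad(q=2,3).
\]
For $\eps\in\{\pm1\}^4$, let $x(\eps)$ be $x$ conjugated by the rotation through
$\eps_q\vartheta_q$ in the $q$-th summand. It still has law $\mu_{1/N}$. Up to a term
independent of $\eps$, the power $x(\eps)^n$ equals
\[
\tfrac12\sum_q\eps_qy_{q,n},\qquad\text{where }\ y_{q,n}=(x_q^n-x_q'^{\,n})\sin2\vartheta_q\cdot J_q .
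\]

Take $N$ free copies of $\mathcal B$, marked by superscripts, and form the sum $S(\eps)$ that
defines $\St^N_{\pi_m}$ from the copies of $x(\eps)$. Each $|S(\eps)|$ is distributed as
$|\St^N_{\pi_m}|$. So if $\St^N_{\pi_m}\to0$ in measure, the same is true of
\[
\sum_\eps\eps_1\eps_2\eps_3\eps_4\,S(\eps)=\sum_{g}\sum_{i\ne j}
y_{g(1),1}^{(i)}\,y_{g(2),m}^{(j)}\,y_{g(3),m}^{(i)}\,y_{g(4),1}^{(j)},
\]
where $g$ runs over the permutations of $[4]$. If $g(1)$ or $g(4)$ lies in $\{2,3\}$, the inner
sum has rank at most $2\beta/N$ by Lemma~\ref{lem:rank}. The other four permutations contribute
\[
T=\frac{N^2}4\sum_g\sum_{i\ne j}J_{g(1)}^{(i)}J_{g(2)}^{(j)}J_{g(3)}^{(i)}J_{g(4)}^{(j)} .
\]
The $J_q$ are centered and mutually orthogonal, so these words are orthogonal, and
$\norm T_2^2\to4\beta^4$. Lemma~\ref{lem:free} with $\kappa=\{(1,3),(2,4)\}$ and
$(u_v)=(N^{-1/2},N^{-1},N^{-1},N^{-1/2})$ gives $\norm T\le9$. A norm-bounded sequence that tends
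to $0$ in measure also tends to $0$ in $L^2$. This is a contradiction.
\end{proof}

\begin{Cor}
A free L\'evy process has $\St_\pi=0$ for every crossing partition $\pi$ if and only if all its
moments are finite.
\end{Cor}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, apply Theorem~\ref{thm:iff} for
every $m$.
\end{proof}

\begin{Cor}
For the free Cauchy process, $\sum_{i\ne j}X_iX_jX_iX_j$ does not tend to $0$ in measure.
\end{Cor}

\begin{proof}
For the Cauchy law, $t\,\phi(|X|>t)$ has a positive limit.
\end{proof}

\end{document}
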